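\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{N-1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the asymptotic formula for the
$W^{1/q,q}$-norm of mollified $BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Poliakovsky's formula
\begin{equation*}
\lim_{\e\to0^+}\frac{1}{|\ln\e|}\|\eta_\e*u\|^q_{W^{1/q,q}(\Omega)}
=C_0\int_{J_u\cap\Omega}|u^+-u^-|^q\,d\Hs
\end{equation*}
in its full generality: $q>1$, $\eta\in W^{1,1}(\R^N)$, $u$ is a
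bounded vector-valued $BV$ function, and $\Omega$ is an open set with
$\|Du\|(\partial\Omega)=0$. The proof consists of a single blow-up, at
a scale intermediate between $\e$ and $1$. The associated upper bound
for singular perturbation problems then follows with an explicit
recovery family.
\end{abstract}

\section{Introduction}

Let $\eta_\e(z)=\e^{-N}\eta(z/\e)$, where $\eta$ is the Gaussian. By a
theorem of Figalli and Jerison \cite{FJ}, if $E\subset\R^N$ has finite
perimeter, then the lower and upper limits of
\begin{equation*}
\frac{1}{|\ln\e|}\|\eta_\e*\chi_E\|^2_{H^{1/2}(\R^N)}
\qquad\text{as }\e\to0^+
\end{equation*}
are both comparable to the perimeter of $E$. Hern\'andez \cite{H}
proved that the limit exists and is a multiple of the perimeter. He also
showed that, for a $BV$ function of one variable, the corresponding
limit is a multiple of the sum of the squared jumps. Poliakovsky
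\cite{P} then treated all bounded $BV$ functions, all exponents $q>1$,
and general kernels and domains, working with the Gagliardo seminorm
\begin{equation*}
\|v\|^q_{W^{1/q,q}(\Omega,\R^d)}
:=\int_\Omega\int_\Omega\frac{|v(x)-v(y)|^q}{|x-y|^{N+1}}\,dy\,dx .
\end{equation*}
The purpose of this note is to give a simple proof of his main result,
which reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{P}}]\label{thm:main}
Let $q>1$, $\eta\in W^{1,1}(\R^N,\R)$ and
$u\in BV(\R^N,\R^d)\cap L^\infty(\R^N,\R^d)$. Suppose that
$\Omega\subset\R^N$ is open and $\|Du\|(\partial\Omega)=0$. Put
\begin{equation}\label{eq:moll}
u_\e(x):=\frac1{\e^N}\int_{\R^N}\eta\Big(\frac{y-x}{\e}\Big)u(y)\,dy
=\int_{\R^N}\eta(z)\,u(x+\e z)\,dz .
\end{equation}
Then
\begin{equation}\label{eq:main}
\lim_{\e\to0^+}\frac{\|u_\e\|^q_{W^{1/q,q}(\Omega,\R^d)}}{|\ln\e|}
=2D_N\bigg|\int_{\R^N}\eta\,dz\bigg|^q
\int_{J_u\cap\Omega}|u^+-u^-|^q\,d\Hs,
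\end{equation}
where $D_N:=\int_{\R^{N-1}}(1+|v|^2)^{-(N+1)/2}\,dv$ and $D_1:=1$.
\end{theorem}

We know of two earlier proofs. The one in \cite{P} starts with
$\eta\in C_c^\infty$, applies L'H\^opital's rule in $\e$, and blows up
$u$ at the scale $\e$. This leaves a multiple integral that involves the
profile of $\eta$. It is evaluated by a truncation, an integration by
parts and a second use of L'H\^opital's rule, and general kernels are
then reached by density. The proof of Hashash and Poliakovsky \cite{HP}
has two parts. They first compare the left-hand side of \eqref{eq:main}
with a limit of difference quotients of the unmollified function, again
using a density argument in $\eta$. They then evaluate that limit by a
separate jump formula, which extends the one in \cite{PJ}. Their results
also cover certain unbounded Besov functions, which we do not consider.
For $q=2$ and $\Omega=\R^N$, related formulas have been obtained through
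the heat semigroup and the Fourier transform \cite{MPPP,BG,ALMO}.

Our proof rests on two observations.
\begin{itemize}
\item Up to an error that vanishes with $\e$, the quotient in
\eqref{eq:main} is an average over the scales $r=\e^t$, $0<t<1$. At each
of them $\e\ll r\ll1$, so a blow-up at scale $r$ sees only the integral
of $\eta$, and not its profile.
\item If $a$ is the increment of $u_\e$ along a segment, we write
$|a|^q=|a|^{q-2}a\cdot a$ and express the last factor as an integral of
the gradient along the segment. The endpoints of a segment lie on
opposite sides of any hyperplane that crosses it. Hence, after the
blow-up, the $a$ in the first factor is determined by the full jump of
$u$.
\end{itemize}
As a result there is no differentiation in $\e$, no profile integral to
evaluate, no approximation of $\eta$, and no appeal to a jump formula
for difference quotients. The only nonelementary tool is the structure
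theorem for $BV$ functions, which is needed in \cite{P} as well.

Several ingredients are borrowed. Integrating a bounded quantity against
$Du$, and passing to the limit by blow-up and dominated convergence, is
the mechanism of \cite[Proposition 2.1]{P}; see \cite{BG} for a
quadratic instance. The cuts at the scales $\e$ and $1$ appear in
\cite[Lemma 2.1]{P} and in \cite{HP}. A decomposition of the norm into
single scales is used in \cite{H}.

Theorem \ref{thm:main} was applied in \cite{P} to singular perturbation
problems of the type studied in \cite{ABS,SV}. Given a potential $W$ and
a linear map $A:\R^{d\times N}\to\R^l$, consider, on maps $v$ with
$A\cdot\nabla v=0$, the energies
\begin{align*}
E^{(1)}_\e(v)&:=\frac{\|v\|^q_{W^{1/q,q}(\Omega,\R^d)}}{|\ln\e|}
+\frac1\e\int_\Omega W(v,x)\,dx,\\
E^{(2)}_\e(v)&:=\frac{\|v\|^q_{W^{1/q,q}(\R^N,\R^d)}
-\|v\|^q_{W^{1/q,q}(\R^N\setminus\ov\Omega,\R^d)}}{|\ln\e|}
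+\frac1\e\int_\Omega W(v,x)\,dx .
\end{align*}
The next statement contains \cite[Theorem 1.3]{P}. Its proof needs
neither a diagonal argument nor the differentiability of $W$.

\begin{theorem}\label{thm:sing}
Let $q$, $u$ and $\Omega$ be as in Theorem \ref{thm:main}. Let
$W:\R^d\times\R^N\to[0,\infty)$ be a Borel function such that
$W(\cdot,x)$ is Lipschitz on each bounded set, uniformly in $x$. Suppose
that $W(u(x),x)=0$ a.e.\ in $\Omega$ and $A\cdot Du=0$ in $\R^N$. Then
there are maps
$\psi_\e\in(C^\infty\cap W^{1,1}\cap W^{1,\infty})(\R^N,\R^d)$ with
$A\cdot\nabla\psi_\e=0$, converging to $u$ in $L^p(\R^N,\R^d)$ for all
$1\le p<\infty$, such that
\begin{equation}\label{eq:sing}
\lim_{\e\to0^+}E^{(1)}_\e(\psi_\e)=\lim_{\e\to0^+}E^{(2)}_\e(\psi_\e)
=2D_N\int_{J_u\cap\Omega}|u^+-u^-|^q\,d\Hs .
\end{equation}
If $A=0$, one may also require
$\int_\Omega\psi_\e\,dx=\int_\Omega u\,dx$ for every $\e>0$.
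\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. The Appendix
states the standard facts on $BV$ functions that we use.

\section{Proof of the main results}\label{sec:proofs}

Let $q,\eta,u,\Omega$ be as in Theorem \ref{thm:main}. We write
$B:=B_1(0)$, $m:=\int_{\R^N}\eta\,dz$, $[u]:=u^+-u^-$ and
$\Delta_hv:=v(\cdot+h)-v$. The letter $C$ denotes constants that depend
only on $N,q,\eta,u$. From \eqref{eq:moll} and the translation estimate
\eqref{eq:transl}, applied to $u$ and to $\eta$, we get
\begin{equation}\label{eq:bounds}
\begin{aligned}
\|\Delta_hu_\e\|_{L^1}&\le\|\eta\|_{L^1}\|\Delta_hu\|_{L^1}
\le C\min\{|h|,1\},\\
\|\Delta_hu_\e\|_{L^\infty}&\le\|u\|_{L^\infty}\|\Delta_{-h/\e}\eta\|_{L^1}
\le C\min\{|h|/\e,1\}.
\end{aligned}
\end{equation}
In particular $u_\e$ is Lipschitz. Define
\begin{equation*}
I_\e(h):=\int_{\R^N}\chi_\Omega(x)\chi_\Omega(x+h)\,|\Delta_hu_\e(x)|^q\,dx,
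\qquad
F_\e(r):=\frac1r\int_BI_\e(r\xi)\,d\xi .
\end{equation*}

\begin{proposition}\label{prop:scale}
If $r=r(\e)>0$ satisfies $r\to0$ and $\e/r\to0$ as $\e\to0^+$, then
\begin{equation*}
\lim_{\e\to0^+}F_\e(r)
=|m|^q\bigg(\int_B|\xi_1|\,d\xi\bigg)\int_{J_u\cap\Omega}|[u]|^q\,d\Hs .
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Phi(a):=|a|^{q-2}a$ for $a\in\R^d\setminus\{0\}$, and
$\Phi(0):=0$. This map is odd, and it is continuous because $q>1$. Put
\begin{equation*}
G_\e(x,x'):=\chi_\Omega(x)\chi_\Omega(x')\,\Phi\big(u_\e(x')-u_\e(x)\big),
\end{equation*}
a Borel function with $|G_\e|\le C$. Since $|a|^q=\Phi(a)\cdot a$ and
$\Delta_hu_\e(x)=\int_0^1\nabla u_\e(x+sh)h\,ds$ for a.e.\ $x$, we have
\begin{equation*}
I_\e(h)=\int_0^1\int_{\R^N}
G_\e\big(x-sh,\,x+(1-s)h\big)\cdot\nabla u_\e(x)h\,dx\,ds .
\end{equation*}
Take $h=r\xi$, integrate over $\xi\in B$, and use formula
\eqref{eq:conv} for the gradient of a convolution. This gives
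\begin{equation}\label{eq:rep}
F_\e(r)=\int_{\R^N}\eta(z)\int_0^1\int_{\R^N}K_\e(y,z,s):dDu(y)\,ds\,dz,
\end{equation}
where $(a\otimes\xi):M=a\cdot M\xi$ for a $d\times N$ matrix $M$, and
\begin{equation*}
K_\e(y,z,s):=\int_B
G_\e\big(y-\e z-sr\xi,\;y-\e z+(1-s)r\xi\big)\otimes\xi\,d\xi .
\end{equation*}
As $|K_\e|\le C$, it suffices to find the pointwise limit of $K_\e$.
Fix $z\in\R^N$ and $s\in(0,1)$.

If $y\notin\ov\Omega$, then $K_\e(y,z,s)=0$ for small $\e$. Now let
$y\in\Omega$ be a point of approximate continuity or an approximate jump
point. Then $U_r(\xi):=u(y+r\xi)$ converges in $L^1_{loc}$ to the
function $U$ that equals $u^\pm(y)$ on $\{\pm\,\xi\cdot\nu(y)>0\}$. For
$|b|\le1$,
\begin{equation}\label{eq:shift}
\|U_r(\cdot+b)-U\|_{L^1(B)}
\le\|U_r-U\|_{L^1(B_2(0))}+\|\Delta_bU\|_{L^1(B)},
\end{equation}
and the right-hand side tends to $0$ as $r\to0$ and $b\to0$. Since
$\e/r\to0$, dominated convergence in $z'$ shows that
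\begin{equation*}
w_\e(\xi):=u_\e(y-\e z+r\xi)
=\int_{\R^N}\eta(z')\,U_r\Big(\xi+\frac\e r(z'-z)\Big)\,dz'
\end{equation*}
converges to $mU$ in $L^1(B)$. For a.e.\ $\xi$, the points $(1-s)\xi$
and $-s\xi$ lie on opposite sides of $\nu(y)^\perp$. Therefore
\begin{equation*}
w_\e\big((1-s)\xi\big)-w_\e(-s\xi)\longrightarrow
m\,[u](y)\,\sgn\big(\xi\cdot\nu(y)\big)\quad\text{in }L^1(B).
\end{equation*}
These functions are uniformly bounded, so we may apply $\Phi$ to both
sides. Moreover, for small $\e$ both factors $\chi_\Omega$ in $K_\e$
equal $1$ for all $\xi\in B$. We conclude that
\begin{equation}\label{eq:Klim}
K_\e(y,z,s)\longrightarrow\chi_\Omega(y)\,\Phi\big(m[u](y)\big)\otimes
\int_B\sgn\big(\xi\cdot\nu(y)\big)\,\xi\,d\xi .
\end{equation}

By Theorem \ref{thm:structure}(i) and the hypothesis
$\|Du\|(\partial\Omega)=0$, the two cases above cover $\|Du\|$-a.e.\
$y$. The limit in \eqref{eq:Klim} does not depend on $z$ or $s$, and it
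vanishes outside $J_u$. On $J_u$ we have $Du=[u]\otimes\nu\,\Hs$ by
Theorem \ref{thm:structure}(ii). Dominated convergence in \eqref{eq:rep}
thus yields
\begin{equation*}
\lim_{\e\to0^+}F_\e(r)=m\int_{J_u\cap\Omega}\Phi\big(m[u]\big)\cdot[u]\,
\bigg(\int_B|\xi\cdot\nu|\,d\xi\bigg)\,d\Hs .
\end{equation*}
This is the assertion, because $\Phi(m[u])\cdot m[u]=|m|^q|[u]|^q$ and
$B$ is invariant under rotations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|h|^{-N-1}=(N+1)\int_{|h|}^\infty r^{-N-2}\,dr$, Tonelli's
theorem gives, for every Borel function $f\ge0$,
\begin{equation}\label{eq:avg}
\int_{\R^N}\frac{f(h)}{|h|^{N+1}}\,dh
=(N+1)\int_0^\infty\int_Bf(r\xi)\,d\xi\,\frac{dr}{r^2}.
\end{equation}
For $f=I_\e$ this reads
\begin{equation*}
\|u_\e\|^q_{W^{1/q,q}(\Omega,\R^d)}=(N+1)\int_0^\infty F_\e(r)\,\frac{dr}{r}.
\end{equation*}
By \eqref{eq:bounds} and
$I_\e(h)\le\|\Delta_hu_\e\|_{L^\infty}^{q-1}\|\Delta_hu_\e\|_{L^1}$,
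\begin{equation*}
0\le F_\e(r)\le C\min\{r/\e,1\}^{q-1}\min\{1,1/r\}.
\end{equation*}
Hence, for $\e<1$, the ranges $r<\e$ and $r>1$ contribute at most $C$ to
the last integral. In the remaining range we substitute $r=\e^t$ and
obtain
\begin{equation*}
\frac{\|u_\e\|^q_{W^{1/q,q}(\Omega,\R^d)}}{|\ln\e|}
=(N+1)\int_0^1F_\e(\e^t)\,dt+O\Big(\frac1{|\ln\e|}\Big).
\end{equation*}
The integrand is bounded by $C$, and Proposition \ref{prop:scale} gives
its limit for each $t\in(0,1)$. So \eqref{eq:main} holds with
$(N+1)\int_B|\xi_1|\,d\xi$ in place of $2D_N$. These two constants are
the two sides of \eqref{eq:avg} for $f=\chi_{\{|h_1|>1\}}$. Indeed, the
substitution $h=(\tau,|\tau|v)$ turns the left-hand side into
$D_N\int_{|\tau|>1}\tau^{-2}\,d\tau=2D_N$, while on the right-hand side
$\int_{1/|\xi_1|}^\infty r^{-2}\,dr=|\xi_1|$.
\end{proof}

\begin{remark}
The same proof gives two small extensions.

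(a) The regularity of $\eta$ enters only through \eqref{eq:transl}, so
it is enough that $\eta\in BV(\R^N,\R)$.

(b) If $\Omega$ has a Lipschitz boundary, the hypothesis
$\|Du\|(\partial\Omega)=0$ can be dropped. By Rademacher's theorem and
Theorem \ref{thm:structure}(i), for $\|Du\|$-a.e.\ $y\in\partial\Omega$
the functions $\chi_\Omega(y+r\,\cdot)$ converge in $L^1_{loc}$ to
$\chi_H$, where $H$ is an open half-space with $0\in\partial H$. As in
\eqref{eq:shift}, $\chi_\Omega(y-\e z+r\,\cdot)\to\chi_H$ in $L^1(B)$.
Since $\chi_H(-s\xi)\chi_H((1-s)\xi)=0$, we get $K_\e(y,z,s)\to0$. Thus
\eqref{eq:Klim} still holds $\|Du\|$-a.e.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
We may assume $\Omega\ne\emptyset$. Fix $\eta\in C_c^\infty(\R^N,\R)$
and $\varphi\in C_c^\infty(\Omega,\R)$, both of integral $1$, and set
\begin{equation*}
\delta:=\frac{\e}{1+|\ln\e|},\qquad\psi_\e:=u_\delta-c_\e\varphi,
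\end{equation*}
where $c_\e:=\int_\Omega(u_\delta-u)\,dx$ if $A=0$, and $c_\e:=0$
otherwise. These maps have the required regularity. They satisfy
$A\cdot\nabla\psi_\e=0$ by \eqref{eq:conv}, and
$\int_\Omega\psi_\e\,dx=\int_\Omega u\,dx$ when $A=0$.

By \eqref{eq:transl}, $\|u_\delta-u\|_{L^1}=O(\delta)$. Hence
$c_\e=O(\delta)$ and $\|\psi_\e-u\|_{L^1}=O(\delta)$, and $\psi_\e$
stays bounded in $L^\infty$ as $\e\to0^+$. This gives the convergence in
$L^p$. Together with the Lipschitz bound on $W$, it also gives
\begin{equation*}
\frac1\e\int_\Omega W(\psi_\e,x)\,dx
=\frac1\e\int_\Omega\big(W(\psi_\e,x)-W(u,x)\big)\,dx
=O(\delta/\e)\longrightarrow0 .
\end{equation*}
Let $V$ be one of the sets $\Omega$, $\R^N$, $\R^N\setminus\ov\Omega$.
Then $\partial V\subset\partial\Omega$, so Theorem \ref{thm:main}
applies to $V$. The seminorm of $c_\e\varphi$ tends to $0$, and
$\ln\delta/\ln\e\to1$. By the triangle inequality,
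\begin{equation*}
\lim_{\e\to0^+}\frac{\|\psi_\e\|^q_{W^{1/q,q}(V,\R^d)}}{|\ln\e|}
=2D_N\int_{J_u\cap V}|[u]|^q\,d\Hs .
\end{equation*}
Finally, $\Hs(J_u\cap\partial\Omega)=0$ by Theorem
\ref{thm:structure}(ii), and \eqref{eq:sing} follows.
\end{proof}

\section{Appendix: Standard facts on $BV$ functions}

Our reference is \cite[Chapter 3]{AFP}. A map $f\in L^1(\R^N,\R^d)$
belongs to $BV(\R^N,\R^d)$ if its distributional gradient $Df$ is a
finite $\R^{d\times N}$-valued measure, whose total variation we denote
by $\|Df\|$. Such a map satisfies
\begin{equation}\label{eq:transl}
\|f(\cdot+h)-f\|_{L^1}\le|h|\,\|Df\|(\R^N)\qquad\forall h\in\R^N .
\end{equation}
If $\eta\in L^1(\R^N,\R)$ and $f_\e$ is defined as in \eqref{eq:moll},
then $f_\e\in W^{1,1}(\R^N,\R^d)$, and $\nabla f_\e$ is obtained by
convolving $Df$ with the same kernel. Explicitly, for every bounded
Borel map $g:\R^N\to\R^{d\times N}$,
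\begin{equation}\label{eq:conv}
\int_{\R^N}g(x):\nabla f_\e(x)\,dx
=\int_{\R^N}\eta(z)\int_{\R^N}g(y-\e z):dDf(y)\,dz .
\end{equation}

\begin{definition}
Let $f\in L^1_{loc}(\R^N,\R^d)$ and $y\in\R^N$. Suppose that there are
$f^\pm(y)\in\R^d$ and $\nu(y)\in S^{N-1}$ such that, as $r\to0^+$, the
maps $\xi\mapsto f(y+r\xi)$ converge in $L^1_{loc}$ to the map equal to
$f^\pm(y)$ on $\{\pm\,\xi\cdot\nu(y)>0\}$. If $f^+(y)=f^-(y)$, then $y$
is a \emph{point of approximate continuity}, and $\nu(y)$ is arbitrary.
Otherwise $y$ is an \emph{approximate jump point}. The approximate jump
points form a Borel set $J_f$, on which $f^\pm$ and $\nu$ can be chosen
to be Borel functions.
\end{definition}

\begin{theorem}[{\cite[Lemma 3.76 and Theorem 3.78]{AFP}}]\label{thm:structure}
Let $f\in BV(\R^N,\R^d)$.
\begin{itemize}
\item[(i)] The measure $\|Df\|$ vanishes on $\Hs$-null sets, and
$\Hs$-a.e.\ point outside $J_f$ is a point of approximate continuity.
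\item[(ii)] $Df\llcorner J_f=(f^+-f^-)\otimes\nu\;\Hs\llcorner J_f$.
\end{itemize}
\end{theorem}

\end{document}
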